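# The maximum girth of higher-dimensional tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge3$ and all sufficiently large $n$, we construct a $k$-tournament on $n$ vertices whose shortest directed cycle has length exactly $\binom{n-1}{k-1}+1$. This is best possible, and for $k=3$ it disproves two conjectures of Leader and Tan. The construction also proves the rational case of a conjecture of Mathew, Newman, Rabinovich and Rajendraprasad on Hamiltonian fillings, and gives perfect hypercuts over $\mathbb Q$ in every dimension at least two.

## 1. Introduction

Fix $d\ge2$. An *oriented $(d+1)$-graph* is a family of $(d+1)$-sets, each ordered up to even permutations. It is a *$(d+1)$-tournament* if every $(d+1)$-set of vertices is present. Write
$$\partial(a_0,\dots,a_d)=\sum_i(-1)^i(a_0,\dots,\widehat{a_i},\dots,a_d).$$
Following Linial and Morgenstern [5], a *directed cycle* is a nonempty subfamily whose boundaries have a vanishing linear combination with positive coefficients. The *girth* is the least size of a directed cycle. Let $f_{d+1}(n)$ be the largest girth of an $n$-vertex $(d+1)$-tournament that has a directed cycle.

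The boundaries span the space $\mathcal Z$ of $(d-1)$-cycles, which has dimension
$$r=\binom{n-1}{d}.$$
By Carathéodory's theorem, any finite girth is at most $r+1$. A *hypertree* is a family of $r$ sets whose boundaries form a basis of $\mathcal Z$.

### Previous results

Leader and Tan [4] constructed oriented 3-graphs of girth $(\frac12+o(1))n^2$. For tournaments they proved
$$\left(\tfrac13+o(1)\right)n^2\le f_3(n)\le\binom{n-1}2+1.$$
They conjectured that $f_3(n)=(\frac13+o(1))n^2$, and that $f_3(n)=n(n-1)/3$ for $n\equiv0,3,4,7\pmod{12}$. They also asked how nearly the linear algebra bound is attained in higher dimensions. I know of no later improvement for tournaments.

Mathew, Newman, Rabinovich and Rajendraprasad [7] studied large minimal dependencies among the boundaries, over $\mathbb F_2$ and $\mathbb Q$. Those of size $r+1$ are called *Hamiltonian $d$-cycles*. Their rational results give oriented $(d+1)$-graphs, not tournaments, of girth $r+1$ for $d=2$ and large $n$, and of girth $r-O(n^{d-3})$ for $d\ge3$. They also found Hamiltonian 3-cycles for infinitely many $n$. They conjectured that, for every $d$ and all large $n$, every nonzero rational $(d-1)$-cycle is the boundary of a chain whose support is a whole hypertree. They proved this for $d\le2$.

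Linial, Newman, Peled and Rabinovich [6] studied *shadowless almost-hypertrees*. These are families of $r-1$ sets whose boundaries are independent and span the boundary of no further set. Their complements are called *perfect hypercuts*. They constructed such families over $\mathbb Q$ when $d=2$ and $n\ge5$ is a prime for which $-1$ and $2$ generate $\mathbb Z_n^*$.

### New results

In the following theorems, $d\ge2$ is arbitrary and $n\ge n_0(d)$.

**Theorem 1.** $f_{d+1}(n)=\binom{n-1}{d}+1$.

This follows from a stronger statement.

**Theorem 2.** There is an $n$-vertex $(d+1)$-tournament containing a hypertree $\mathcal T$ such that, for every $\sigma\notin\mathcal T$,
$$\partial\sigma=-\sum_{b\in\mathcal T}c_{\sigma b}\,\partial b\qquad\text{with all }c_{\sigma b}>0.$$

Indeed, the directed cycles of this tournament are exactly the proper supersets of $\mathcal T$. Moreover, every $\mathcal T\cup\{\sigma\}$ is a Hamiltonian $d$-cycle over $\mathbb Q$, and every $\mathcal T\setminus\{b\}$ is a shadowless almost-hypertree.

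We also prove the rational conjecture of [7].

**Theorem 3.** Every nonzero rational $(d-1)$-cycle on $n$ vertices is the boundary of a rational $d$-chain whose support is a hypertree.

**Outline.** We regard a hypertree as a system of linear equations whose unknowns are $d$-sets. We build an arithmetic circuit that computes a huge power of two in two different ways and compares the answers. It uses a small proportion of the unknowns. The remaining unknowns are threaded onto Hamilton paths that feed into the circuit, and a bank of switches cancels their total effect. The resulting system is so nearly singular that its inverse is close to a matrix of rank one.

The use of powers of two to certify an empty shadow comes from [6]. Setting aside a random reservoir follows the approach of Rödl, Ruciński and Szemerédi [8].

## 2. A criterion

Let $N=n-1$ and take the vertex set $\{0\}\cup[N]$. A *cell* is a $(d+1)$-set of vertices, and a *face* is a $d$-subset of $[N]$. Thus a cell containing $0$ has just one face.

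A *cochain* is an alternating real function on ordered faces, extended by zero to tuples containing $0$. For an oriented cell $\sigma$ and a cochain $u$, put $\sigma(u)=\langle u,\partial\sigma\rangle$. This is a signed sum of the values on the faces of $\sigma$. The cycles $\partial(0,\tau)$ form a basis of $\mathcal Z$, and $\langle u,\partial(0,\tau)\rangle=u(\tau)$. So the cochains form the dual space of $\mathcal Z$.

Suppose that the faces are linearly ordered, with first face $t$. Suppose also that each $\tau\ne t$ has an oriented *defining cell* $b_\tau$ whose last face is $\tau$. By triangularity there are unique cochains $u$ and $v_\tau$ ($\tau\neq t$) satisfying
$$u(t)=1,\quad b_{\tau'}(u)=0,\qquad v_\tau(t)=0,\quad b_{\tau'}(v_\tau)=\delta_{\tau\tau'}\qquad(\tau'\ne t).$$
They are integer-valued and form a basis of the cochains.

**Lemma 4.** Let $g$ be a cell with $g(u)=1$. Put $z_\tau=g(v_\tau)$ and $\mathcal T=\{g\}\cup\{b_\tau:\tau\ne t\}$. Suppose that
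$$|\sigma(v_\tau)|<|z_\tau|\,|\sigma(u)|\qquad\text{for all }\sigma\notin\mathcal T,\ \tau\ne t.\tag{1}$$
Then the cells can be oriented so that $\mathcal T$ satisfies Theorem 2.

*Proof.* Every $Z\in\mathcal Z$ satisfies
$$Z=\langle u,Z\rangle\,\partial g+\sum_{\tau\ne t}\big(\langle v_\tau,Z\rangle-z_\tau\langle u,Z\rangle\big)\,\partial b_\tau,\tag{2}$$
as one sees by pairing with $u$ and with each $v_\tau$. In particular $\mathcal T$ is a hypertree.

Reversing $b_\tau$ negates $v_\tau$ and $z_\tau$, so we may assume that all $z_\tau<0$. Orient each $\sigma\notin\mathcal T$ so that $\sigma(u)<0$. By (1), all coefficients in (2) are negative when $Z=\partial\sigma$. ∎

## 3. Ingredients

Let $D$ be the least integer with $2^D>32(d+1)$. Choose $p>0$ sufficiently small in terms of $d$, and then let $N$ be sufficiently large. Put
$$W=2D+1,\qquad L=100W,\qquad M=\lceil pN^d\rceil,\qquad Q=LM,\qquad m=100LQ.$$
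Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$. In particular $m=O(pN^d)$.

### Wires

Let $x,y$ be disjoint ordered $d$-sets. The *prism* $P(x,y)$ consists of the cells
$$\{y_1,\dots,y_i,x_i,\dots,x_d\},\qquad1\le i\le d.$$
Its *main faces* are $(y_1,\dots,y_i,x_{i+1},\dots,x_d)$ for $0\le i\le d$. The other faces of the $i$th cell are those containing both $x_i$ and $y_i$. We call them *side faces*. When the side faces have value zero, the equation of each cell says that its two main faces have equal values.

A *wire* from $x$ to $x'$ uses three new ordered $d$-sets $y,q,y'$, called its *interior*. It consists of
$$P(x,y),\quad P(q,y),\quad P(q,y'),\quad P(x',y').$$
Its main faces form a sequence running from $x$ through $y,q,y'$ to $x'$. A wire therefore copies a value from $x$ to $x'$.

All faces of value zero will be taken from the following family.

**Lemma 5.** There are $c=c(d)>0$ and a family $H$ of at least $cN^d$ faces with these properties.

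1. No $(d+1)$-subset of $[N]$ has all its faces in $H$.
2. For every ordered face $x$, there are at least $cN$ vertices $w\notin x$ such that all faces of $x\cup\{w\}$ containing $x_1$ and $w$ lie in $H$.
3. For any ordered faces $x,x'$, at least $cN^{3d}$ choices of interior give a wire from $x$ to $x'$ with all side faces in $H$.

*Proof.* For $d=2$, take the pairs with difference $\pm1$ modulo $5$. This graph is triangle-free, and any two residues are joined by a walk of length four in the 5-cycle. All the assertions follow.

For $d\ge3$, take a random ordinary tournament on $[N]$ and colour its arcs red or blue at random. By Chernoff's bound, we may assume that every prescription of directions and colours between a new vertex and at most $3d$ given vertices is realised by $\Omega(N)$ vertices. Let $H$ consist of the faces in which some vertex beats all the others, with exactly one of these $d-1$ arcs red.

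For (2), let $w$ beat all of $x$, with only the arc to $x_1$ red. This also shows that $|H|=\Omega(N^d)$. For (3), choose $q$ and then $y_1,\dots,y_d$ in turn. Require $y_i$ to beat all of $x$, $q$ and $y_1,\dots,y_{i-1}$, with only the arcs to $x_i$ and $q_i$ red. Choose $y'$ in the same way.

Suppose that $\sigma$ violates (1). If no vertex beats all the others in $\sigma$, then the winner in $\sigma\setminus\{a\}$ loses exactly to $a$. These winners are distinct, so every vertex loses exactly once. This gives $\binom{d+1}2=d+1$, which is false. Hence some vertex beats all the others. Deleting any one of its $d$ arcs must leave exactly one red arc, which is impossible for $d\ge3$. ∎

### The reservoir

From now on $\rho$ denotes a $(d-1)$-subset of $[N]$, listed in increasing order. A graph is *Hamilton-connected* if any two vertices are the ends of a Hamilton path.

**Lemma 6.** There are pairwise disjoint families of faces $R,U,\Pi$, with labels $\ell(\tau)\subseteq\tau$ of size two for $\tau\in R$ and size one for $\tau\in U$, such that the following hold.

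1. $|R|\le M$, $\ \Pi\subseteq H$ and $|\Pi|=5Q+1$.
2. For $0\le s<d$, every $s$-set lies in $O(pN^{d-s})$ members of $X=R\cup U\cup\Pi$.
3. For each $\rho$, let $U_\rho$ be the set of $y$ such that $\rho\cup\{y\}$ lies in $U$ with label $\{y\}$. Define a graph $\Gamma_\rho$ on $[N]\setminus\rho$ by joining $y,y'$ if, for every $a\in\rho$, the face $(\rho\setminus\{a\})\cup\{y,y'\}$ lies in $R$ with label $\{y,y'\}$. Then $|U_\rho|\ge2$, and $\Gamma_\rho[Y]$ is Hamilton-connected whenever $U_\rho\subseteq Y\subseteq[N]\setminus\rho$.

*Proof.* Independently put each face in $R$, in $U$ or in a third class, with probabilities $p$, $p$ and $10Lp/c$, and otherwise in no class. Choose the labels uniformly. With high probability the third class contains at least $5Q+1$ members of $H$, and we choose $\Pi$ among them. Chernoff's bound gives (1) and (2).

Each $\Gamma_\rho$ is a binomial random graph with the fixed edge probability $(p/\binom d2)^{d-1}$. The set $U_\rho$ is an independent random set of density $p/d$. So, except with probability exponentially small in $N$, the independence number of $\Gamma_\rho$ is less than $\sqrt N$, and any two vertices have at least $\sqrt N$ common neighbours in $U_\rho$. We may assume this for all $\rho$.

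The connectivity of each $\Gamma_\rho[Y]$ then exceeds its independence number. Such a graph is Hamilton-connected, by the Chvátal–Erdős theorem [2]. ∎

Fix distinct $y_\rho^-,y_\rho^+\in U_\rho$ for each $\rho$. List $\Pi$ as ordered faces $\pi_\theta$, $Q\le\theta\le6Q$. We call these faces *digits*.

## 4. The circuit

We first describe an abstract complex, the *template*, and then map its vertices to $[N]$.

### The template

The template consists of vertex-disjoint *nodes* joined by wires, each wire having its own new interior. A node is either a *post*, which is a single $d$-set, or a *gate*, which is a $(d+1)$-set. Certain faces of each node are its *ports*. A post is its own port. The faces of a gate that are not ports are called side faces.

Since $d\ge2$, reordering a port can change its sign. We can therefore order the ports so that, when the side faces are zero, a gate evaluates to any prescribed signed sum of its ports.

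There are two *tracks*, $A$ and $B$, made of *buses* $A_0,\dots,A_m$ and $B_0,\dots,B_m$. A bus is a sequence of ports joined consecutively by wires. Its *bus faces* are the main faces of these wires.

- Both $A_0$ and $B_0$ begin at one port $t$.
- For $j<m$, the last two ports of bus $j$ on each track are the inputs of a *doubling gate*. Its third port, the output, is the sum of the inputs and begins bus $j+1$.
- The *closing gate* $g$ has three ports: $t$ and the ends of $A_m$ and $B_m$. It evaluates to
$$(\text{end of }B_m)-(\text{end of }A_m)+t.$$

We insert further nodes at certain *special levels*. Each has one port *pinned* to an ordered face of $X$, meaning that the images of its vertices are prescribed.

- **Posts.** For the $i$th face of $R$, the bus $A_{Li}$ visits a post pinned to that face. Its level is $Li$.
- **Start gates.** For the $i$th set $\rho$, put $s_\rho=2Q+Li$. Since $\binom N{d-1}\le M$, we have $s_\rho\le3Q$. A three-port gate at level $s_\rho$ has one input on $A_{s_\rho}$ and one on $A_{s_\rho+1}$. Its output is their sum and is pinned to $(\rho,y_\rho^-)$.
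- **Switches.** For each $\theta$, a gate at a level $s_\theta$ has $d$ inputs, all on $A_{s_\theta}$, and an output pinned to $\pi_\theta$. It has no side faces. The output is a signed sum of the inputs, with signs summing to $\gamma$, where $\gamma=1$ for odd $d$ and $\gamma=2$ for even $d$.
- **Adders.** An adder at level $j$ is a three-port gate that interrupts $B_j$. The bus enters at the first input and resumes at the output. For each $\rho$, an adder at level $s_\rho+2Q$ adds a second input pinned to $(\rho,y_\rho^+)$. For each $\theta$, an adder at level $s_\theta+\theta$ subtracts a second input pinned to $\pi_\theta$.

Choose the integers $s_\theta\in[6Q,6Q+50LQ]$ greedily so that all special levels are at least $L$ apart. This is possible because each earlier choice excludes fewer than $8L$ values. All special levels lie in $[L,m-L]$, and each face of $X$ is used for at most two pins.

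The wires of bus $j$ and the doubling gate that ends it have level $j$. The gate $g$ has level $m$. A vertex has the level of its node or wire interior. A bus face of $A_j$ or $B_j$ has level $j$. Any other template face has the level of its gate or wire.

*Distances* between levels are measured cyclically, modulo $m$. The vertices of a face of level $j$ have level $j$ or $j-1$ modulo $m$. Each level has $O(1)$ vertices. Call a set of template vertices *short* if their levels are pairwise within distance $W$.

The template cells are the gates and the cells of the wires. Each side face lies in exactly one of them. We also need the following property:

> **(T)** If every $d$-subset of a $(d+1)$-set is a template face, then the set is a template cell.

To see this, note that such a set is a clique in the graph joining vertices that share a template face. If it avoids the tuples $y,y'$ of all wires, it must be a gate. Otherwise suppose that it meets $y$, and let $y_i$ be its member of largest index there. Outside $y$, the neighbours of $y_i$ are $x_i,\dots,x_d$ and $q_i,\dots,q_d$. There are no edges between $x$ and $q$. So the clique is the $i$th cell of $P(x,y)$ or of $P(q,y)$.

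### The embedding

**Lemma 7.** There is a map $\varphi$ from the template vertices to $[N]$, respecting the pins, such that:

1. distinct vertices whose levels are within distance $2W$ have distinct images;
2. the short $d$-sets other than the pinned ports have pairwise distinct images, all outside $X$;
3. every side face is mapped into $H$.

*Proof.* In each node choose a port as its *base*, taking the pinned port if there is one. Map the vertices of the unpinned bases independently and uniformly.

Next map the remaining vertex $w$ of each gate uniformly among the choices in Lemma 5(2). For this purpose order the base $x$ so that the face omitting $x_1$ is another port. Then all side faces of the gate contain $x_1$ and $w$. Finally map each wire interior uniformly among the choices in Lemma 5(3). If a tuple needed for one of these choices has a repeated vertex, make an unrestricted uniform choice instead.

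Use an independent random seed for each choice. Every image depends on $O(1)$ seeds, and every seed affects $O(1)$ images. Given the earlier choices, a block of $h$ vertices is uniform on $\Omega(N^h)$ possibilities. Hence any $s\le2d$ unpinned vertices take prescribed values with probability $O(N^{-s})$.

Call a short $d$-set *free* if it is not a pinned port. A short set meets at most one pinned port, so a free set has fewer than $d$ pinned vertices. We exclude three kinds of bad events.

(a) *Two vertices violate (1).* This has probability $O(1/N)$.

(b) *A free set is mapped onto a member of $X$.* This has probability $O(p)$, by Lemma 6(2).

(c) *Two disjoint free sets $f,f'$ are mapped onto the same face.* Fix $f$, with $s$ pinned vertices. It has $O(N^{d-s})$ possible images $\tau$. For each $\tau$ and each $s'<d$, there are $O(pN^{d-s'})$ free sets $f'$ with exactly $s'$ pinned vertices, all pinned into $\tau$. This follows from Lemma 6(2) if $s'>0$, and from $m=O(pN^d)$ if $s'=0$. So the events of this kind involving $f$ have total probability at most
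$$\sum_{s'<d}O\big(N^{d-s}\cdot pN^{d-s'}\cdot N^{-(d-s)-(d-s')}\big)=O(p).$$

Thus the bad events sharing a seed with any given bad event have total probability $O(p+1/N)$, which is at most $1/4$. The Lovász Local Lemma [1, Lemma 5.1.1], with weight $2\Pr(E)$ for each event $E$, shows that all bad events can be avoided.

Distinct free sets that intersect have distinct images by (1). Property (3) holds by construction. ∎

## 5. The hypertree

Call the ports pinned into $U$ *terminals*. The images of all other template faces are the *circuit faces*. They include $R$ and $\Pi$ and avoid $U$. Each inherits the name and level of its preimage. The preimage is unique except for a digit $\pi_\theta$, which we give level $s_\theta$.

All remaining faces are *line faces*. Assign each line face $\tau$ to a $(d-1)$-set $\rho\subset\tau$. For $\tau\in U$, use $\rho=\tau\setminus\ell(\tau)$. For $\tau\notin U$, choose arbitrarily subject to one rule:

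> **(∗)** If $\tau$ is the image of a short $d$-set having a vertex within distance $20W$ of level $s_\rho$ or $s_\rho+2Q$, then $\tau$ is not assigned to $\rho$.

This short set is unique by Lemma 7, and it is that close to at most one special level. So the rule excludes at most one of the $d\ge2$ choices.

The faces assigned to $\rho$ form the *line* of $\rho$. By Lemma 6(3), they can be listed as $(\rho,y)$, with $y$ running along a path in $\Gamma_\rho$ from $y_\rho^-$ to $y_\rho^+$. For consecutive $y,y'$, call $\rho\cup\{y,y'\}$ a *step*. Its equation has the form
$$u(\rho,y')-u(\rho,y)=\sum_{a\in\rho}\pm u(\rho\setminus\{a\},y,y').\tag{3}$$
The faces on the right lie in $R$ and have label $\{y,y'\}$. None of them occurs twice along one line.

Each switch will be declared *on* or *off*. Order the faces and choose their defining cells as follows.

1. First comes $t$.
2. Next come the side faces $\tau$, defined by $\{0\}\cup\tau$.
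3. Next come the other bus faces of track $A$, in order, each defined by the wire cell or gate leading to it.
4. Next come the lines. The first face of a line is defined by its start gate, and the others by its steps.
5. Next come the digits. The digit $\pi_\theta$ is defined by its switch if that is on, and by $\{0\}\cup\pi_\theta$ otherwise.
6. Last come the other bus faces of track $B$, treated as in item 3.

This is a triangular system as in Section 2. Let $u,v_\tau,z_\tau,\mathcal T$ be as defined there, with $g$ the closing gate. The family $\mathcal T$ contains all steps, and the images of all template cells other than switches that are off.

We now compute $u$ and set the switches. The value on $A_j$ is $2^j$. The faces of $R$ therefore have values $\pm2^{Li}$ with distinct $i\le M$, and the absolute values sum to less than $2^{Q+1}$. By (3), every face on the line of $\rho$ satisfies
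$$|u(\rho,y)-3\cdot2^{s_\rho}|<2^{Q+1}.\tag{4}$$
None of these values depends on the switches. The number
$$S=\sum_\rho u(\rho,y_\rho^+)\,2^{-s_\rho-2Q}$$
is an integer multiple of $2^{-5Q}$, and $0<S\le4M2^{-2Q}\le2^{-Q}$. Hence we can write
$$S=\gamma\sum_{\theta=Q}^{6Q}\varepsilon_\theta2^{-\theta},\qquad\varepsilon_\theta\in\{0,1\}.$$
Turn switch $\theta$ on exactly when $\varepsilon_\theta=1$. Then $u(\pi_\theta)=\varepsilon_\theta\gamma2^{s_\theta}$.

On track $B$, consider the value at level $j$ divided by $2^j$. This ratio starts at $1$ and changes only at adders. The adders fed by lines increase it by $S$ in total, and those fed by digits decrease it by $S$. So it stays within $2^{-Q}$ of $1$, and it equals $1$ before the first adder and after the last. In particular,
$$g(u)=2^m-2^m+1=1.$$
The only faces of value zero are the side faces and the digits that are off. All of these lie in $H$.

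It remains to prove (1). Call a circuit face *high* if its level is at least $m-D$. Line faces are never high, and neither is $t$, which has level $0$.

## 6. Cells outside the hypertree

**Lemma 8.** Let $\sigma\notin\mathcal T$ be a cell avoiding $0$, and let $F$ be a set of line faces of $\sigma$. Call two members of $F$ *paired* if they lie on the same line. The contribution of $F$ to $\sigma(u)$ is a sum of *line terms*, with pairwise distinct special levels, as follows.

- An unpaired face on the line of $\rho$ gives one term of level $s_\rho$. It equals $\pm3\cdot2^{s_\rho}$ up to relative error $2^{-Q}$.
- A pair gives at least $2(d-1)$ terms, called *$R$-terms*. Each is exactly $\pm2^i$, where its level $i\le Q$ is that of a face in $R$.

*Proof.* The first item follows from (4).

A cell has at most two faces on any line. A pair consists of $(\rho,a)$ and $(\rho,b)$, where $\sigma=\rho\cup\{a,b\}$. It contributes $\pm(u(\rho,a)-u(\rho,b))$. Since $\sigma$ is not a step, these faces are at least two steps apart. Summing (3) expresses their difference using at least $2(d-1)$ distinct faces of $R$.

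For each such face $\tau$, the set $\sigma\setminus(\tau\setminus\ell(\tau))$ has size three and contains $\{a,b\}$. Different pairs give disjoint sets $\{a,b\}$, which cannot lie in the same 3-set. So no face of $R$ arises from two pairs. ∎

**Lemma 9.** Every cell $\sigma\notin\mathcal T$ satisfies $|\sigma(u)|\ge1$. If $\sigma$ has a high face, then $|\sigma(u)|\ge2^D/8$.

*Proof.* If $0\in\sigma$, this follows directly from the values computed in Section 5. Assume that $0\notin\sigma$.

**Case 1: the levels of the circuit faces of $\sigma$ are pairwise at distance greater than $2D$.**

A nonzero circuit face of level $j$ contributes a *circuit term*. This term equals $\pm2^j$, or $\pm\gamma2^j$ for a digit, up to relative error $2^{-Q}$. There is no error if $j\le Q$. Apply Lemma 8 to all line faces of $\sigma$. By the *ideal value* of a term we mean its stated value without the error.

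Whenever a circuit term and a line term have opposite ideal values, delete both. Such a line term must be an $R$-term, so the cancellation is exact.

Some term survives. If there is a pair, then there are at least $2(d-1)$ $R$-terms and at most $d-1$ circuit terms. If there is no pair, then nothing is deleted, and some face of $\sigma$ is nonzero by Lemma 5(1).

Let $\alpha$ and $\beta$ be the ideal values of the surviving circuit term and line term of largest absolute value, taking $0$ if there is none. Within each kind, successive ideal absolute values differ by a factor of at least $2^{2D}$. So the two kinds sum to within $|\alpha|/20$ of $\alpha$ and within $|\beta|/20$ of $\beta$, respectively.

When nonzero, $|\alpha|$ is a power of two, and $|\beta|$ is a power of two or three times one. Also $\alpha+\beta\ne0$. Hence $|\alpha+\beta|\ge\frac14\max(|\alpha|,|\beta|)$, and so
$$|\sigma(u)|\ge\tfrac18\max(|\alpha|,|\beta|)>0.$$
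The first assertion follows because $\sigma(u)$ is an integer. If $\sigma$ has a high face, then it has no circuit face of level at most $D$, since distances are cyclic. All ideal values then have absolute value at least $2^D$, which gives the second assertion.

**Case 2: two circuit faces of $\sigma$ have levels within distance $2D$.**

The union $\hat\sigma$ of their preimages at these levels is short. By Lemma 7(1), $\varphi$ maps it bijectively onto $\sigma$. If $\hat\sigma$ is a template cell, then it is a switch that is off, and $|\sigma(u)|=\gamma2^{s_\theta}\ge2^L$.

Otherwise, by (T), some $d$-subsets of $\hat\sigma$ are not template faces. By Lemma 7(2), their images form a nonempty set $F$ of line faces outside $U$. Apply Lemma 8 to $F$.

We claim that the template faces of $\hat\sigma$ contribute $\lambda a+\mu b$, where $\lambda,\mu$ are integers of absolute value at most $(d+1)2^{W+3}$, and $a,b$ are as follows. The levels of these faces lie in a cyclic interval of length $W+1$.

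- Suppose that some of these levels are near $m$ and others are near $0$. Every value involved is zero or $\pm2^i$, where $i$ is its level. Take $a=2^j$, with level $j=m-W-1$, and $b=1$, with level $0$.
- Otherwise let $j$ be the least of these levels. Any two faces of $\hat\sigma$ intersect. The two tracks, with their attached nodes, share only vertices of $g$, and near $g$ they carry equal values. So we need consider only one track. Let $a$ be the initial value of its bus $j$, and give $a$ level $j$. If this track has an adder with level in $[j,j+W+1]$, let $b$ be the value of its second input, and give $b$ the corresponding level $s_\rho$ or $s_\theta$. If not, omit $\mu b$.

In both situations the claim follows from the gate equations.

Thus $\sigma(u)$ is the sum of $\lambda a$, $\mu b$ and the line terms of $F$. Each nonzero term of level $i$ has absolute value between $2^{i-1}$ and $2^{i+2W}$.

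The levels of $\mu b$ and of the line terms are pairwise at least $L$ apart. Here we use (∗): if $b$ comes from the line of $\rho$, then no member of $F$ lies on that line. The level $j$ differs by more than $10W$ from the level of $b$. By (∗) again, it also differs by more than $10W$ from the level of every term coming from an unpaired face.

There may be one $R$-term whose level $i$ satisfies $|i-j|\le10W$. In that event $a=2^j$ exactly, and we merge this term with $\lambda a$. The result is either zero or has absolute value between $2^{i-10W}$ and $2^{i+13W}$. At least one line term remains unmerged, because $R$-terms occur at least two at a time.

Now the absolute values of any two nonzero terms differ by a factor of at least four, and one of them is at least $2^L$. Therefore $|\sigma(u)|\ge2^{L-1}$, which proves both assertions. ∎

## 7. Propagation of errors

The cochain $v_\tau$ records the effect of a unit error in the equation defining $\tau$.

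**Lemma 10.** For each $\tau\ne t$ we have $z_\tau\ne0$. Moreover, $|v_\tau|\le4|z_\tau|$ on every face, and $|v_\tau|\le4\cdot2^{-D}|z_\tau|$ on every face that is not high.

*Proof.* Write $v=v_\tau$ and $z=z_\tau$. It suffices to find $j\le m$ such that
$$|z|\ge2^{m-j-2},\qquad|v|\le2^{m-j}\ \text{everywhere},\qquad|v|\le2^{m-D-j}\ \text{off the high faces}.\tag{5}$$

*Suppose that $\tau$ is a bus face of $B_j$.* Then $v$ is supported on track $B$ from $\tau$ onwards. If $j<m$, the error reaches one or both inputs of the next doubling gate, with the same sign, and it is doubled at each later doubling gate. Thus $|v|\le2^{i-j}$ on $B_i$, and $|z|\ge2^{m-j-1}$. This gives (5).

*Suppose that $\tau$ is a bus face of $A_j$.* In the same way, $|v|\le2^{i-j}$ on $A_i$, and $|v|\ge2^{m-j-1}$ at the end of $A_m$. By the start gate equation and (3), $|v|\le4\cdot2^{s_\rho-j}$ on the line of $\rho$. Also $|v(\pi_\theta)|\le d\,2^{s_\theta-j}$. There are at most $m$ adders, each at least $Q$ levels above its source. Hence on $B_i$ we have
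$$|v|\le(d+4)\,m\,2^{-Q}\,2^{i-j}\le\tfrac14\,2^{i-j}.$$
So $|z|\ge(\frac12-\frac14)2^{m-j}$, and (5) holds.

*Suppose that $\tau$ is a line face or a digit.* Let $j\le m-L$ be the level of the corresponding adder. The error has absolute value one on the digit, or on the line from $\tau$ onwards. It has absolute value $2^{i-j}$ on $B_i$ after the adder, and it is zero elsewhere. Again (5) holds.

*Suppose that $\tau$ is a side face.* If it belongs to $g$, then it is high, $v$ is supported on $\tau$, and $|z|=1$. Take $j=m$.

Otherwise its unique template cell defines a face $\tau'$ already considered. Then $v=\pm v_{\tau'}$, except for an additional value $\pm1$ at $\tau$. Use the same $j$ as for $\tau'$. If $\tau$ is not high, then this $j$ is at most $m-D$, so (5) also holds at $\tau$. ∎

## 8. Proofs of the theorems

**Proof of Theorems 1 and 2.** Let $\sigma\notin\mathcal T$ and $\tau\ne t$. If $\sigma$ has no high face, then Lemmas 9 and 10 give
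$$|\sigma(v_\tau)|\le4(d+1)2^{-D}|z_\tau|<|z_\tau|\le|z_\tau|\,|\sigma(u)|.$$
If $\sigma$ has a high face, they give
$$|\sigma(v_\tau)|\le4(d+1)|z_\tau|<\tfrac18\,2^D|z_\tau|\le|z_\tau|\,|\sigma(u)|.$$
So (1) holds, and Lemma 4 proves Theorem 2. The resulting tournament has girth $r+1$, which matches the Carathéodory bound. This proves Theorem 1. ∎

**Proof of Theorem 3.** Let $Z\in\mathcal Z$ be nonzero and rational. Use the Euclidean norm in which the $d$-sets are orthonormal. Lemma 10 gives $\|v_\tau\|\le4\sqrt r\,|z_\tau|$. So all coefficients in (2) are nonzero provided that
$$|\langle u,Z\rangle|>4\sqrt r\,\|Z\|.\tag{6}$$
It suffices to obtain (6) after permuting the vertices of $Z$.

As a representation of the symmetric group $S_n$, the space $\mathcal Z$ is the $d$th exterior power of the standard representation. It is therefore absolutely irreducible [3, Proposition 3.12]. Let $\bar u$ be the orthogonal projection of $u$ onto $\mathcal Z$. Schur orthogonality gives
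$$\frac1{n!}\sum_{\omega\in S_n}\langle u,\omega Z\rangle^2=\frac{\|\bar u\|^2\,\|Z\|^2}{r}.$$
For a bus face $\tau$ of $A_m$ we have $\langle\bar u,\partial(0,\tau)\rangle=2^m$. Hence $\|\bar u\|\ge2^m/\sqrt{d+1}$. This exceeds $4r$, because $m\ge pN^d$.

Thus some $\omega Z$ satisfies (6). By (2), it is the boundary of a rational chain with support $\mathcal T$. So $Z$ is the boundary of a rational chain whose support is the hypertree $\omega^{-1}\mathcal T$. ∎
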